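\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Gb}{\mathbb G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\1}{\mathds 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
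\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}

\title[Optimal rate in the CLT for a spatial epidemic]{Central limit theorem with optimal rate for a spatial stochastic epidemic model with measurable mean field interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an SIR epidemic among $N$ individuals who diffuse in $\R^d$ and whose drifts and infection rates are of mean field type. Hauray, Pardoux and Vuong proved a central limit theorem for the empirical measure of this system, for smooth coefficients, in a weighted Sobolev space of order $-(2+2\lceil d/2\rceil)$. We prove it for interaction kernels that are only bounded and measurable, conditionally on a common noise, and in the exact range of orders and weights. In particular it holds in $H^{-s}$ for every $s>d/2$, with no moment assumption. We also prove a Berry--Esseen bound of the optimal order $N^{-1/2}$ for every bounded measurable function of the trajectory of an individual, and the same rate for smooth functionals of the whole fluctuation process. The infection rate is allowed to vanish. The proof compares systems in which some individuals have been replaced by prescribed paths, and concludes by Stein's method.
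\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fluctuations of the spatial SIR model of \cite{HPV1,HPV2}. An individual is described by a point $z=(x,e)$ of $\sZ=\R^d\times\{0,1,2\}$. Here $x$ is its position, and $e=0,1,2$ means that it is susceptible, infected or recovered. Infection is transmitted through a kernel $K\ge0$, and recovery occurs at rate $\gamma$. Both transitions increase $e$ by one, so we collect them in the single rate
\[
\kappa(z,z')=K(x,x')\1_{\{(e,e')=(0,1)\}}+\gamma\1_{\{e=1\}}.
\]
The displacements interact through a second kernel $V:\sZ^2\to\R^d$. For a measure $\mu$ on $\sZ$ we write $V_\mu(z)=\la\mu,V(z,\cdot)\ra$ and $\kappa_\mu(z)=\la\mu,\kappa(z,\cdot)\ra$.

Let $B^0,\dots,B^N$ be $d$-dimensional Brownian motions, let $\Q^1,\dots,\Q^N$ be Poisson random measures of intensity $dt\,du$, and let the initial values $Z^{i,N}_0$ have law $\mu_0$, all these objects being independent. On a fixed interval $[0,T]$, the individuals $Z^{i,N}=(X^{i,N},E^{i,N})$ and their empirical measure $\mu^N_t=\frac1N\sum_i\delta_{Z^{i,N}_t}$ obey
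\begin{equation}\label{eq:system}
\left\{\begin{aligned}
dX^{i,N}_t&=V_{\mu^N_t}(Z^{i,N}_t)\,dt+\sigma(Z^{i,N}_t)\,dB^i_t+\sigma^0(Z^{i,N}_t)\,dB^0_t,\\
E^{i,N}_t&=E^{i,N}_0+\int_{[0,t]\times\R_+}\1_{\{u\le\kappa_{\mu^N_{r-}}(Z^{i,N}_{r-})\}}\,\Q^i(dr,du).
\end{aligned}\right.
\end{equation}
For Lipschitz coefficients, it is proved in \cite{HPV1} that $\mu^N$ converges to the flow $\mu$ given by the conditional McKean--Vlasov equation
\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
dX_t&=V_{\mu_t}(Z_t)\,dt+\sigma(Z_t)\,dB_t+\sigma^0(Z_t)\,dB^0_t,\\
E_t&=E_0+\int_{[0,t]\times\R_+}\1_{\{u\le\kappa_{\mu_r}(Z_{r-})\}}\,\Q(dr,du),\\
\mu_t&=\mathcal L(Z_t\mid B^0_r,\ r\le t).
\end{aligned}\right.
\end{equation}
The next order is described by the fluctuation process $\eta^N_t=\sqrt N(\mu^N_t-\mu_t)$.

Put $D=\lceil d/2\rceil$. The main theorem of Hauray, Pardoux and Vuong \cite{HPV2} states that $\eta^N$ converges in law in $\D([0,T],H^{-(2+2D),D})$ to a solution of a linear stochastic PDE. They assume that $\sigma^0=0$, that $V,K\in C_b^{2+2D}$, that $\sigma\in C_b^{4D+5}$ is uniformly elliptic, and that $\mu_0$ has a moment of order $4D$. We strengthen this theorem in three ways.
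\begin{enumerate}
\item The kernels need only be bounded and measurable, so that the contact kernel $K(x,x')=\1_{\{|x-x'|\le1\}}$ is allowed. The coefficient $\sigma$ need only be bounded and Lipschitz, and the common noise is kept.
\item Convergence holds in $\D([0,T],H^{-s,\alpha})$ as soon as $s>d/2$ and $\mu_0$ has a moment of order $2\alpha$. Neither condition can be weakened.
\item We obtain the rate $N^{-1/2}$. It holds in Kolmogorov distance, where it is optimal, for every bounded measurable function of a trajectory. It also holds for smooth functionals of the whole process $\eta^N$ in $L^2(0,T;H^{-s})$.
\end{enumerate}

We now compare these statements with the literature. The epidemic models of \cite{BEP,Ema} have no interaction in the drift. Like \cite{HPV2}, they are treated by the Hilbertian method of \cite{FM}, which needs smooth coefficients. Central limit theorems for functions of the trajectory go back to Tanaka \cite{Tan}, Sznitman \cite{Szn} and Shiga and Tanaka \cite{ST}, and our covariance has the form found by these authors. A common noise is included in \cite{KX} and, for jump diffusions, in \cite{BKS}. The latter work assumes smooth coefficients and jump rates bounded away from zero. For diffusions without jumps, qualitative central limit theorems with rough kernels are due to Wang, Zhao and Zhu \cite{WZZ} and to Duerinckx and Jabin \cite{DJ}.

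Concerning rates, Duerinckx \cite{Due} obtained $N^{-1/2}$ in Kolmogorov distance for Newtonian particles with a smooth potential, and Del Moral and Tindel \cite{DT} proved a Berry--Esseen theorem for Feynman--Kac particle models. For diffusions with smooth coefficients, bounds uniform in time, in Zolotarev or Wasserstein distance, are given in \cite{BD,BS}. For diffusions with nonsmooth kernels, the best Kolmogorov rates that we know are the $N^{-1/7}$ of Xie \cite{Xie} and the $N^{-1/6}$ of Hao, Zhang and Zhao \cite{HZZ}. The latter authors reach $N^{-1/2}$ for smooth functions of finitely many smooth observables at a fixed time. To our knowledge, the optimal Berry--Esseen bound for bounded measurable kernels is therefore new even without the epidemic. On the other hand, the bound of \cite{Xie} is uniform in time and \cite{HZZ} allows unbounded kernels. We address neither point.

There are two difficulties. First, the coefficients cannot be differentiated in space. Second, the likelihood ratio between \eqref{eq:system} and independent copies of \eqref{eq:limit}, on which \cite{Szn,ST,BKS} rely, involves $\kappa_{\mu^N_t}/\kappa_{\mu_t}$. This quotient is in general unbounded when the infection is localized. We use that likelihood ratio only for an entropy bound, proved in the manner of \cite{JW,LLN} and used as in \cite{WZZ}.

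The rate comes from another argument, in the spirit of the cavity method \cite{Tal}. We replace $k$ individuals by prescribed paths and compute the response of the others, up to an error of order $1/N$. The error for $k$ prescribed paths is controlled by the error for $k+1$. This is reminiscent of Lacker's entropy hierarchy \cite{Lac}, and here causality makes the hierarchy a contraction. The link between two levels is a coupling. It treats infections by a branching bound, as for the interaction graphs of \cite{GM}, and drifts by a change of measure, so it never divides by an infection rate. Stein's method then gives the result, with an absorption argument of the kind introduced by Bolthausen \cite{Bol}.

\smallskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:main} introduces the spaces and states the results. Section~\ref{sec:tight} contains the entropy bound and the proof of tightness. The rates are proved in Section~\ref{sec:rate}. In Section~\ref{sec:limit} we deduce the convergence of $\eta^N$ and derive the equation of its limit.

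\section{Preliminaries and main result}\label{sec:main}

\subsection{Preliminaries on weighted Sobolev spaces}
Let $\la x\ra=(1+|x|^2)^{1/2}$. For $s,\alpha\ge0$, the space $H^{s,\alpha}$ and its dual $H^{-s,\alpha}$ are defined by the norms
\[
\|\phi\|_{s,\alpha}=\|\la\cdot\ra^{-\alpha}\phi\|_{H^s(\R^d)},\qquad
\|u\|_{-s,\alpha}=\|\la\cdot\ra^{\alpha}u\|_{H^{-s}(\R^d)}.
\]
On $\sZ$ we add the squared norms of the three components. For integer $s$, Leibniz's rule shows that these norms are equivalent to those of \cite{HPV2}.

By the Fourier transform, $\delta_x\in H^{-s,\alpha}$ if and only if $s>d/2$. In that case, for $0<\theta<\min(1,s-d/2)$, the inequality $|e^{i\xi\cdot x}-e^{i\xi\cdot y}|\le2|\xi|^\theta|x-y|^\theta$ gives
\begin{equation}\label{eq:dirac}
\|\delta_x\|_{-s,\alpha}=c_s\la x\ra^\alpha,\qquad
\|\delta_x-\delta_y\|_{-s,\alpha}\le c_{s,\alpha,\theta}(\la x\ra+\la y\ra)^\alpha|x-y|^\theta .
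\end{equation}

\subsection{Preliminaries on path space}\label{sec:path}
We encode an individual by its \emph{signal} $\omega=(z_0,w,J)$. Here $z_0=(x_0,e_0)\in\sZ$, $w$ is a continuous path in $\R^d$ and $J$ is a counting path, both started at $0$. Let $\Omega$ be the space of signals, with its canonical filtration $(\F_t)$, which we do not complete. Under the reference law $R$, the three coordinates are independent, $z_0$ has law $\mu_0$, $w$ is a Brownian motion and $J$ is a Poisson process of rate one. For a finite signed measure $\zeta$ on $\Omega$, we denote by $\|\zeta\|_t$ the total variation norm of its restriction to $\F_t$, and $\|\zeta\|=\|\zeta\|_T$.

Fix $\Lambda\ge1$. A \emph{control} is a predictable process $a=(\beta,\lambda)$ in $\R^d\times\R$ with $|\beta|\le\Lambda$ and $0\le\lambda\le\Lambda$. Its likelihood is
\begin{equation}\label{eq:p}
p(a)=p(a;\omega)=\exp\Big(\int_0^T\beta_t\cdot dw_t+\int_0^T\big(1-\lambda_t-\tfrac12|\beta_t|^2\big)dt\Big)\prod_{t\le T:\,\Delta J_t=1}\lambda_t .
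\end{equation}
This formula makes sense for any bounded predictable $a$. We write $p'(a)u$ and $p''(a)(u,v)$ for its derivatives in bounded predictable directions $u,v$. Stochastic integrals depending on a parameter are taken in jointly measurable versions \cite{SY}.

We use the following standard fact. If $a^i=(\beta^i,\lambda^i)$, $i\le n$, are controls on $\Omega^n$, then the equations
\begin{equation}\label{eq:signals}
dw^i_t=\beta^i_t\,dt+dB^i_t,\qquad dJ^i_t=\int_{\R_+}\1_{\{u\le\lambda^i_t\}}\Q^i(dt,du),\qquad (z^i_0)_{i\le n}\sim\mu_0^{\otimes n},
\end{equation}
have a weak solution, and every weak solution has the law
\begin{equation}\label{eq:law}
\prod_{i\le n}p(a^i;\omega^i)\,R^{\otimes n}.
\end{equation}
Indeed, Girsanov's theorem removes the drifts. The jumps are then determined one atom of the $\Q^i$ at a time, and one applies the likelihood formula for point processes \cite[Chapter VI]{Bre}.

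A \emph{kernel} is a control $h_t(\omega,\omega')=(h^\beta_t,h^\lambda_t)(\omega,\omega')$ on $\Omega^2$ such that
\begin{equation}\label{eq:diag}
h^\lambda_t(\omega,\omega)\le h^\lambda_t(\omega,\omega')\qquad\text{for all }t,\omega,\omega'.
\end{equation}
We set $h[\zeta]_t(\omega)=\int h_t(\omega,\omega')\zeta(d\omega')$. The $N$-particle law and the McKean--Vlasov map of $h$ are
\[
\bP=\prod_{i\le N}p(h[m];\omega^i)\,R^{\otimes N},\quad m=\frac1N\sum_{i\le N}\delta_{\omega^i},\qquad\text{and}\qquad \Gamma\pi=p(h[\pi])R .
\]
By Lemma~\ref{lem:fixed} below, $\Gamma$ has a unique fixed point $P$ among probability measures. Put $\bar a=(\bar\beta,\bar\lambda)=h[P]$. The linearization of $\Gamma$ at $P$ and its adjoint are
\[
\T\zeta=\big(p'(\bar a)h[\zeta]\big)R,\qquad AF(\omega')=\la\T\delta_{\omega'},F\ra .
\]
The same lemma shows that $I-A$ is invertible on bounded Borel functions.

Let $\Gb$ be the centered Gaussian field on $L^2(P)$ with covariance $\operatorname{Cov}_P$. For a bounded Borel function $F$ on $\Omega$, we define
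\begin{equation}\label{eq:eta}
\eta^N(F)=\sqrt N\la m-P,F\ra,\qquad \eta(F)=\Gb\big((I-A)^{-1}F\big).
\end{equation}
If $F$ takes its values in a separable Hilbert space $\Hb$, these formulas, read coordinatewise, define random vectors of $\Hb$.

\subsection{Main results}
The following assumptions are in force throughout.

\smallskip
\noindent Assumption $\A_1$. The matrices $\sigma,\sigma^0$ are bounded, and Lipschitz in $x$.

\smallskip
\noindent Assumption $\A_2$. The function $K\ge0$ is bounded and Borel, and $V(z,z')=\sigma(z)b(z,z')$ for a bounded Borel function $b$.

\smallskip
If $\sigma\sigma^T$ is uniformly positive definite, every bounded Borel $V$ has this form. If $V=0$, no ellipticity is needed. We take $\Lambda=\max(1,\|b\|_\infty,\|K\|_\infty,\gamma)$. Except in Section~\ref{sec:tightproof}, \emph{the letter $C$ denotes constants depending only on $T$ and $\Lambda$}, and $C_q$ may also depend on $q$.

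To attach a kernel to the epidemic, set $E_t(\omega)=\min(e_0+J_t,2)$ and consider
\begin{equation}\label{eq:X}
dX_t=\sigma(X_t,E_t)\,dw_t+\sigma^0(X_t,E_t)\,dB^0_t,\qquad X_0=x_0 .
\end{equation}
Take the continuous Euler scheme of step $2^{-n}T$ in which only the position is frozen between grid points. It is a finite sum of increments of $w$ and $B^0$, so it is defined for every path. Let $X_t(\omega)$ be its coordinatewise upper limit, with the value $0$ when this limit is infinite. Then $X$ is predictable. The uniform error of the scheme is $O(2^{-n/2})$ in $L^2$. Hence the scheme converges uniformly, almost surely, to the solution of \eqref{eq:X} whenever $(w,B^0)$ is a Brownian motion with bounded drift and $E$ is adapted. Write $Z_t=(X_t,E_t)$ and $Z_{t-}=(X_t,E_{t-})$. For each path of $B^0$,
\begin{equation}\label{eq:h}
h_t(\omega,\omega')=(b,\kappa)\big(Z_{t-}(\omega),Z_{t-}(\omega')\big)
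\end{equation}
is a kernel, since $\kappa(z,z)\le\kappa(z,z')$. We regard a function of the trajectory $Z$ as a function on $\Omega$, equal to $0$ where the scheme does not converge uniformly.

\begin{lemma}\label{lem:rep}
Equations \eqref{eq:system} and \eqref{eq:limit} have weak solutions, unique in law. Given $B^0$, these solutions are distributed as $(Z(\omega^i))_{i\le N}$ under $\bP$ and as $Z(\omega)$ under $P$, for the kernel \eqref{eq:h}.
\end{lemma}

In particular $\la\eta^N_t,\phi\ra=\eta^N(\phi(Z_t))$. The objects of Section~\ref{sec:path} now depend on $B^0$. To realize $\Gb$ jointly with $B^0$, apply an independent isonormal process on $L^2(R)$ to $\sqrt{p(\bar a)}\,(F-\la P,F\ra)$. When $\sigma^0=0$, all conditioning on $B^0$ can be ignored.

We begin with a uniform estimate and with tightness. We write $\Ent$ for relative entropy.

\begin{proposition}\label{prop:entropy}
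For every kernel and every $N\ge1$, $\Ent(\bP\,|\,P^{\otimes N})\le C$.
\end{proposition}

\begin{proposition}\label{prop:tight}
Let $s>d/2$ and $\alpha\ge0$, and assume that $\la\mu_0,|x|^{2\alpha}\ra<\infty$. For almost every $B^0$, the conditional laws of $\eta^N$ are tight in $\D([0,T],H^{-s,\alpha})$, and their limit points are carried by continuous paths.
\end{proposition}

To write the limit equation, put $\partial_e\phi(x,e)=\phi(x,\min(e+1,2))-\phi(x,e)$ and
\begin{equation}\label{eq:L}
\begin{aligned}
L_t\phi(z)={}&\tfrac12\tr\big[(\sigma\sigma^T+\sigma^0(\sigma^0)^T)D^2_{xx}\phi\big](z)+V_{\mu_t}(z)\cdot D_x\phi(z)+\kappa_{\mu_t}(z)\partial_e\phi(z)\\
&+\big\la\mu_t,\,V(\cdot,z)\cdot D_x\phi+\kappa(\cdot,z)\partial_e\phi\big\ra .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:clt}
Let $s>d/2$ and $\alpha\ge0$, and assume that $\la\mu_0,|x|^{2\alpha}\ra<\infty$. For almost every $B^0$, conditionally on $B^0$, the process $\eta^N$ converges in law in $\D([0,T],H^{-s,\alpha})$ to a continuous centered Gaussian process $(\eta_t)$. This process is determined by
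\begin{equation}\label{eq:etat}
\la\eta_t,\phi\ra=\eta(\phi(Z_t))\qquad\text{for bounded }\phi\in H^{s,\alpha}.
\end{equation}
Use \eqref{eq:etat} to define $\la\eta_t,\phi\ra$ for every bounded Borel $\phi$. Then, for each $\phi\in C^2_b(\sZ)$ and $t\le T$, almost surely,
\begin{equation}\label{eq:spde}
\la\eta_t,\phi\ra=\la\eta_0,\phi\ra+\int_0^t\la\eta_r,L_r\phi\ra\,dr+\int_0^t\la\eta_r,(\sigma^0)^TD_x\phi\ra\cdot dB^0_r+\W_t(\phi),
\end{equation}
where the stochastic integral is the $L^2$ limit of its left-point Riemann sums. Given $B^0$, the field $\W$ is centered Gaussian and independent of $\eta_0$, and
\begin{equation}\label{eq:cov}
\E[\W_t(\phi)\W_{t'}(\psi)\mid B^0]=\int_0^{t\wedge t'}\big\la\mu_r,\ \sigma^TD_x\phi\cdot\sigma^TD_x\psi+\kappa_{\mu_r}\partial_e\phi\,\partial_e\psi\big\ra\,dr .
\end{equation}
\end{theorem}

The next theorem gives the rate. It makes no assumption on $\mu_0$. We denote by $\Phi$ the standard normal distribution function.

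\begin{theorem}\label{thm:rate}
Let $h$ be any kernel, let $\Hb$ be a separable Hilbert space, and let $F:\Omega\to\Hb$ be Borel with $|F|\le1$. The following bounds hold for all $N\ge1$.
\begin{enumerate}
\item If $\Psi\in C^3(\Hb)$ has its first three derivatives bounded by $1$, then
\[
\big|\bE\,\Psi(\eta^N(F))-\E\,\Psi(\eta(F))\big|\le\frac C{\sqrt N}.
\]
\item If $\Hb=\R$ and $F$ is not $P$-a.s.\ constant, then $\varsigma^2=\operatorname{Var}_P((I-A)^{-1}F)$ is positive, and
\[
\sup_{x\in\R}\big|\bP(\eta^N(F)\le x)-\Phi(x/\varsigma)\big|\le\frac{C}{\varsigma^3\sqrt N}.
\]
\end{enumerate}
In particular, both bounds hold for the epidemic \eqref{eq:system} conditionally on $B^0$, with a deterministic constant $C$.
\end{theorem}

By \eqref{eq:dirac}, part (1) applies to a multiple of $F=(\delta_{Z_t})_{t\le T}$ in $\Hb=L^2(0,T;H^{-s})$, for any $s>d/2$. Then $\eta^N(F)$ is the whole fluctuation process. Part (2) applies, for example, to the number of individuals who catch the disease in a given Borel region before time $T$.

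\begin{remark}
The theorem of \cite{HPV2} corresponds to $\sigma^0=0$, $s=2+2D$ and $\alpha=D$. Under the assumptions made there, $L_t\phi\in H^{2+2D,2D}$ for $\phi\in C_c^\infty$, and we may also take $\alpha=2D$. The brackets in \eqref{eq:spde} are then ordinary duality brackets, and \eqref{eq:spde} is the equation of \cite{HPV2}. In the jump terms of the covariance printed there, the test functions must be replaced by their increments, as in \eqref{eq:cov}. We do not need uniqueness for \eqref{eq:spde}, since \eqref{eq:eta} gives the law of the limit.
\end{remark}

\begin{remark}[Sharpness]
Suppose that $\mu_0$ is not a Dirac mass. With positive probability, the difference of two independent copies of $\eta^N_0$ is a nonzero finite combination of Dirac masses. So $\eta_0^N$ does not take its values in $H^{-s,\alpha}$ when $s\le d/2$. When $s>d/2$, the convergence of $\eta^N_0$ forces $\E\|\delta_{Z_0}\|_{-s,\alpha}^2<\infty$, by the converse of the central limit theorem in Hilbert spaces \cite[Chapter 10]{LT}. This is our moment condition. Finally, if $F$ is an indicator function, $\eta^N(F)$ lies on a lattice of mesh $N^{-1/2}$. Its Kolmogorov distance to a nondegenerate Gaussian law is therefore at least of order $N^{-1/2}$.
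\end{remark}

\begin{remark}
Kernels may depend on the past. Theorem~\ref{thm:rate} thus covers bounded infectivities and recovery rates that depend on the age of infection. With $h^\lambda=0$, it covers first order and kinetic diffusions with a bounded measurable interaction force.
\end{remark}

\section{Tightness}\label{sec:tight}

\subsection{Preliminary estimates}
In the first lemma, $w$ is a Brownian motion and $J$ a Poisson process of rate one on an arbitrary filtered probability space. We write $\|\cdot\|_q$ for the $L^q$ norm and
\[
\|u\|_\sL=\Big(\E\int_0^T|u_t|^8dt\Big)^{1/8}.
\]

\begin{lemma}\label{lem:p}
For every control $a$, all bounded predictable $u,v$, and all $q<\infty$,
\[
\|p(a)\|_q\le C_q,\qquad\|p'(a)u\|_2\le C\|u\|_\sL,\qquad\|p''(a)(u,v)\|_2\le C\|u\|_\sL\|v\|_\sL .
\]
If $u=0$ on $(0,t]$, then $\E[p'(a)u\mid\F_t]=0$. In particular $\E[p'(a)u]=0$ for every $u$.
\end{lemma}

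\begin{proof}
Write $u=(u^\beta,u^\lambda)$ and set
\begin{gather*}
\Theta=\Lambda^{J_T}\exp\Big(\int_0^T\beta\cdot dw-\frac12\int_0^T|\beta|^2dt\Big),\\
S(u)=\Big|\int_0^Tu^\beta\cdot dw\Big|+\Big(\int_0^T|u|^2dt\Big)^{1/2}+\int_0^T|u|\,dJ .
\end{gather*}
Differentiate the exponential and the finite product in \eqref{eq:p}, and bound each remaining factor $\lambda_t$ by $\Lambda$. This gives
\[
|p(a)|\le C\Theta,\qquad|p'(a)u|\le C\Theta S(u),\qquad|p''(a)(u,v)|\le C\Theta S(u)S(v).
\]
We have $\|\Theta\|_q\le C_q$. The Burkholder--Davis--Gundy inequality and its Poisson analogue (Kunita's inequality) give $\|S(u)\|_8\le C\|u\|_\sL$. The three estimates follow from H\"older's inequality. They hold for any bounded predictable $a$, with constants depending on its bound, so the derivatives can also be taken in $L^2$.

Finally, $p(a+\theta u)$ is the terminal value of a stochastic exponential with bounded integrands, which is a martingale. If $u=0$ on $(0,t]$, its value at time $t$ does not depend on $\theta$. Differentiating in $\theta$ proves the last assertion.
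\end{proof}

\begin{lemma}\label{lem:fixed}
The map $\Gamma$ has a unique fixed point $P$, which is the limit of its iterates. The fixed points of two kernels satisfy $\|P-\tilde P\|\le C\|h-\tilde h\|_\infty$. For bounded Borel $F:\Omega\to\Hb$, we have $\la\zeta,AF\ra=\la\T\zeta,F\ra$. On such functions $I-A$ is invertible, and $A$ and $(I-A)^{-1}$ have norm at most $C$.
\end{lemma}

\begin{proof}
Controls form a convex set, so Lemma~\ref{lem:p} can be integrated along a segment. This gives $\|p(a)R-p(\tilde a)R\|_t\le C\|(a-\tilde a)\1_{[0,t]}\|_\sL$. Since $h_r(\omega,\cdot)$ is $\F_r$-measurable, we also have $|h[\zeta]_r|\le2\Lambda\|\zeta\|_r$. Therefore
\[
\|\Gamma\pi-\tilde\Gamma\tilde\pi\|_t^8\le C\|h-\tilde h\|_\infty^8+C\int_0^t\|\pi-\tilde\pi\|_r^8\,dr,\qquad
\|\T\zeta\|_t^8\le C\int_0^t\|\zeta\|_r^8\,dr .
\]
The first inequality proves the assertions on $P$, by Picard iteration and Gronwall's lemma. The second gives $\|\T^j\|\le(C^j/j!)^{1/8}$. The linear map $u\mapsto\int Fp'(\bar a)u\,dR$ is continuous for $\|\cdot\|_\sL$, so Fubini's theorem yields $\la\zeta,AF\ra=\la\T\zeta,F\ra$. Hence $\|A^j\|\le\|\T^j\|$, and $\sum_jA^j$ converges.
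\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Given a solution of \eqref{eq:system}, set
\[
w^i_t=B^i_t+\int_0^t\la\mu^N_r,b(Z^{i,N}_r,\cdot)\ra\,dr,\qquad J^i=E^{i,N}-E^{i,N}_0 .
\]
Then $X^{i,N}$ solves \eqref{eq:X}, so $Z^{i,N}=Z(\omega^i)$, and the signals solve \eqref{eq:signals} with controls $h[m](\omega^i)$. Conversely, such signals produce a solution of \eqref{eq:system}. Apply \eqref{eq:law} with $B^0$ as an additional coordinate without drift. Under the reference law $B^0$ is independent of the signals, so it can be frozen in the stochastic integrals. The conditional law of the signals is thus $\bP$.

In the same way, for a solution of \eqref{eq:limit}, the conditional law of the signal is $\pi=p(a)R$, where $a$ is the control built from $\mu$. Its restriction to $\F_t$ depends only on $B^0|_{[0,t]}$, so the last line of \eqref{eq:limit} gives $\pi=\Gamma\pi$. Conversely, the Picard iterates started from $R$ show that $P|_{\F_t}$ is a measurable function of $B^0|_{[0,t]}$. Hence $P$ defines a solution.
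\end{proof}

\subsection{Proof of Proposition~\ref{prop:entropy}}
We use the entropy inequality
\begin{equation}\label{eq:DV}
\la\pi',S\ra\le\Ent(\pi'|\pi)+\log\la\pi,e^S\ra
\end{equation}
and Hoeffding's inequality in Hilbert spaces \cite{Pin}. The latter says that a sum of $n$ independent centered vectors of norm at most $1$ has norm at least $r\sqrt n$ with probability at most $2e^{-r^2/2}$.

Assume first that $h^\lambda$ is bounded away from zero, and let $\ell(x|y)=x\log(x/y)-x+y$. The entropy $H_t$ of $\bP$ relative to $P^{\otimes N}$ up to time $t$ is then finite. Write $(\beta^1,\lambda^1)=h[m](\omega^1)$. By \eqref{eq:law} and exchangeability,
\[
H_t=\int_0^t\bE S_r\,dr,\qquad S_r=\tfrac N2|\beta^1_r-\bar\beta_r|^2+N\ell(\lambda^1_r|\bar\lambda_r),
\]
where $\bar a_r$ is evaluated at $\omega^1$.

Under $P^{\otimes N}$ and given $\omega^1$, the variables $h_r(\omega^1,\omega^j)$, $j\ge2$, are i.i.d.\ with mean $\bar a_r$. Let $(\hat\beta,\hat\lambda)$ be their average. We separate the term $j=1$ by convexity. Using \eqref{eq:diag} and $\ell(x|y)\le y$ for $x\le y$, we get
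\[
S_r\le C+\tfrac12(N-1)|\hat\beta-\bar\beta_r|^2+(N-1)\ell(\hat\lambda|\bar\lambda_r).
\]
The second term has an exponential tail by Hoeffding's inequality. For the third, a variable $Y\in[0,\Lambda]$ of mean $y$ satisfies $\log\E e^{\theta Y}\le y(e^{\theta\Lambda}-1)/\Lambda$ for all real $\theta$. By Chernoff's bound on each side of the mean, the third term exceeds $\Lambda x$ with probability at most $2e^{-x}$, whatever the value of $\bar\lambda_r$. Thus $\la P^{\otimes N},e^{S_r/C}\ra\le C$. By \eqref{eq:DV}, $\bE S_r\le C(1+H_r)$, and Gronwall's lemma gives $H_T\le C$.

In general, replace $h^\lambda$ by $h^\lambda+\eps$ and $\Lambda$ by $\Lambda+1$. As $\eps\to0$, the particle law and the fixed point converge in total variation, by Scheff\'e's lemma and Lemma~\ref{lem:fixed}. We conclude by the lower semicontinuity of entropy.\qed

\subsection{Proof of Proposition~\ref{prop:tight}}\label{sec:tightproof}
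Here constants may depend on all the data except $N$. Let $\osc_\delta$ denote the modulus of continuity of a path. By \cite[Chapter 3, Sections 7 and 10]{EK}, it suffices to prove two properties:
\begin{enumerate}
\item[(a)] for each $t$, the sequence $(\eta^N_t)_N$ is tight in $H^{-s,\alpha}$;
\item[(b)] for each $\eps>0$, $\lim_{\delta\to0}\limsup_N\bP(\osc_\delta\eta^N>\eps)=0$.
\end{enumerate}
By \eqref{eq:DV} and Proposition~\ref{prop:entropy}, every event $O$ satisfies $\bP(O)\le C/\log(1/P^{\otimes N}(O))$. So it is enough to prove (a) and (b) under $P^{\otimes N}$.

Take $\theta$ as in \eqref{eq:dirac} and put $r=\theta/3$. Let $[X]$ be the $\frac13$-H\"older seminorm of $X$, and let $\Xi=C\la X_0\ra^\alpha(1+[X])^{\alpha+1}$. By \eqref{eq:dirac}, for $C$ large and $t\le t'$,
\begin{equation}\label{eq:holder}
\|\delta_{Z_t}\|_{-s,\alpha}\le\Xi,\qquad\|\delta_{Z_{t'}}-\delta_{Z_t}\|_{-s,\alpha}\le\Xi\,(t'-t+E_{t'}-E_t)^r .
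\end{equation}
The coefficients of \eqref{eq:limit} are bounded, so all moments of $[X]$ given $Z_0$ are bounded. Hence $\E\Xi^2<\infty$, and $\la P,\Xi^2\ra<\infty$ for almost every $B^0$. Fix such a path. Property (a) follows from the central limit theorem in Hilbert spaces. As $E$ has no fixed jump time, $t\mapsto\mu_t$ is continuous in $H^{-s,\alpha}$, and $\eta^N$ is c\`adl\`ag.

For (b), take independent symmetric signs $\epsilon_i$, write $Z^i=Z(\omega^i)$ and $\Xi_i=\Xi(\omega^i)$, and set
\[
S_t=\frac1{\sqrt N}\sum_i\epsilon_i\delta_{Z^i_t},\qquad\bar\Xi^2=\frac1N\sum_i\Xi_i^2,\qquad
v_N(t)=\frac{\sum_i\Xi_i^2(t+E^i_t)}{\sum_i\Xi_i^2}\in[0,T+2].
\]
Let $\E_\epsilon$ be the expectation over the signs. The Khintchine--Kahane inequality, \eqref{eq:holder} and Jensen's inequality give
\[
\big(\E_\epsilon\|S_{t'}-S_t\|_{-s,\alpha}^q\big)^{1/q}\le C_q\,\bar\Xi\,\big(v_N(t')-v_N(t)\big)^r .
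\]
Reparametrize $S$ by the strictly increasing function $v_N$, and interpolate linearly across its finitely many jumps. The bound persists up to a factor $3$. Kolmogorov's continuity criterion, with $q>2/r$, then yields
\[
\E_\epsilon\osc_\delta S\le C\,\bar\Xi\,(\osc_\delta v_N)^{r/2}.
\]
By symmetrization \cite[Lemma 6.3]{LT} and the Cauchy--Schwarz inequality, under $P^{\otimes N}$,
\[
\E\osc_\delta\eta^N\le C\la P,\Xi^2\ra^{1/2}\big(\E(\osc_\delta v_N)^r\big)^{1/2}.
\]
By the law of large numbers, $v_N(t)$ converges almost surely to $\la P,\Xi^2(t+E_t)\ra/\la P,\Xi^2\ra$. This limit is continuous in $t$ and the $v_N$ are monotone, so the convergence is uniform. Letting $N\to\infty$ and then $\delta\to0$ proves (b).\qed

\section{Rate of convergence}\label{sec:rate}

In this section we prove Theorem~\ref{thm:rate}. We fix $h$, $N$ and $F$, and write the scalar product of $\Hb$ with a dot. Let
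\[
G=(I-A)^{-1}F-\la P,(I-A)^{-1}F\ra,\qquad\Sigma=\la P,G\otimes G\ra .
\]
Then $|G|\le C$, and $\Sigma$ is the covariance of $\eta(F)$. Since $\T\zeta$ always has mass zero,
\begin{equation}\label{eq:G}
\la\zeta,G\ra=\la\zeta,F\ra+\la\T\zeta,G\ra\qquad\text{whenever }\zeta(\Omega)=0 .
\end{equation}

\subsection{Systems with frozen individuals}
Throughout, $\nu$ denotes a nonnegative measure on $\Omega$ whose mass $k=|\nu|$ is an integer, at most $N$. It takes the place of $k$ individuals. On $\Omega^n$, with $n=N-k$, we define
\[
m=\frac1N\Big(\nu+\sum_{i\le n}\delta_{\omega^i}\Big),\qquad
\bP^\nu=\prod_{i\le n}p(h[m];\omega^i)\,R^{\otimes n},\qquad W=\sqrt N\la m-P,F\ra .
\]
For $\nu=0$ we recover $\bP$ and $W=\eta^N(F)$. If $k<N$, we may single out the first signal and call it $\omega$. Then
\begin{equation}\label{eq:Q}
\bP^\nu=p(h[m];\omega)\,\bQ^\nu,\qquad\text{where}\quad\bQ^\nu(d\omega,d\mathbf y)=R(d\omega)\,\bP^{\nu+\delta_\omega}(d\mathbf y).
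\end{equation}
Note that $m$ and $W$ are the same whether $\omega$ is counted as an individual or as a part of the frozen measure.

\begin{lemma}\label{lem:moment}
With the norm $\|\cdot\|_\sL$ computed on $(\Omega,R)$ for fixed $m$,
\[
\bE^\nu\|h[m-P]\|_\sL^2+\bE^\nu|\la m-P,F\ra|^2\le C(1+k)/N .
\]
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Otherwise $\bP^\nu$ is the $n$-particle law of the kernel $\tilde h=\frac nNh+\frac1Nh[\nu]$. By Lemma~\ref{lem:fixed}, its fixed point satisfies $\|\tilde P-P\|\le Ck/N$. So $m-P$ differs from $\zeta=\frac1N\sum_{i\le n}(\delta_{\omega^i}-\tilde P)$ by at most $Ck/N$ in total variation.

Under $\tilde P^{\otimes n}$, Jensen's and Hoeffding's inequalities give, for $q\ge8$,
\[
\E\|h[\zeta]\|_\sL^q\le C^q\sup_{t,\omega}\E|h[\zeta]_t(\omega)|^q\le(Cq/N)^{q/2}.
\]
The same bound holds for $\la\zeta,F\ra$. Hence $S=N(\|h[\zeta]\|_\sL^2+|\la\zeta,F\ra|^2)$ satisfies $\la\tilde P^{\otimes n},e^{S/C}\ra\le C$. Proposition~\ref{prop:entropy} for $\tilde h$ and \eqref{eq:DV} give $\bE^\nu S\le C$. Since $k^2/N^2\le k/N$, the lemma follows.
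\end{proof}

The next lemma compares a population that feels the signal $\omega$ with one that feels $P$ in its place.

\begin{lemma}\label{lem:coupling}
Let $k<N$. There is a filtered probability space, with probability $\hat\Pb$, carrying adapted signals $\omega=(z_0,w,J)$, $\mathbf y=(y^i)_{i<n}$ and $\tilde{\mathbf y}=(\tilde y^i)_{i<n}$, and a probability density $\rho>0$, with the following properties.
\begin{enumerate}
\item Under $\hat\Pb$, $w$ is a Brownian motion and $J$ a Poisson process of rate one in this filtration, and $(\omega,\mathbf y)$ has law $R\otimes\bP^{\nu+P}$.
\item Under $\rho\hat\Pb$, $(\omega,\tilde{\mathbf y})$ has law $\bQ^\nu$.
\item Let $m=\frac1N(\nu+P+\sum_i\delta_{y^i})$ and $\tilde m=\frac1N(\nu+\delta_\omega+\sum_i\delta_{\tilde y^i})$. For all $q<\infty$,
\[
\hat\E\|\tilde m-m\|^q\le C_qN^{-q},\qquad\hat\E|\rho-1|^q\le C_qN^{-q/2}.
\]
\end{enumerate}
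\end{lemma}

\begin{proof}
\emph{Construction.} Under a probability $\Pb$, take $\omega$ of law $R$, initial values $z^i_0$ of law $\mu_0$, Brownian motions $B^i,\tilde B^i$ and Poisson measures $\Q^i$, all independent. We build $y^i=(z^i_0,B^i,J^i)$ and $\tilde y^i=(z^i_0,\tilde w^i,\tilde J^i)$. Write $(\beta^i,\lambda^i)=h[m](y^i)$ and $(\tilde\beta^i,\tilde\lambda^i)=h[\tilde m](\tilde y^i)$. An atom $(t,u)$ of $\Q^i$ is a jump of $J^i$ if $u\le\lambda^i_t$, and a jump of $\tilde J^i$ if $u\le\tilde\lambda^i_t$. Set
\begin{gather*}
\tau_i=\inf\{t:J^i_t\ne\tilde J^i_t\},\qquad \mathsf d_t=\#\{i:\tau_i\le t\},\qquad\tau=\inf\{t:\mathsf d_t\ge\sqrt N\}\wedge T,\\
d\tilde w^i_t=\1_{\{t\le\tau_i\wedge\tau\}}dB^i_t+\1_{\{t>\tau_i\wedge\tau\}}d\tilde B^i_t .
\end{gather*}
Only finitely many atoms have $u\le\Lambda$, and the controls depend on the strict past. These rules therefore define the signals, one atom after another.

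Denoting by $\mathcal E$ the stochastic exponential at time $T$, we put
\begin{align*}
\hat\Pb&=\mathcal E\Big(\sum_i\int\beta^i\cdot dB^i+\sum_i\int\1_{\{t>\tau_i\wedge\tau\}}\tilde\beta^i\cdot d\tilde B^i\Big)\Pb,\\
\rho&=\mathcal E(M),\qquad M=\sum_i\int\1_{\{t\le\tau_i\wedge\tau\}}(\tilde\beta^i-\beta^i)\cdot(dB^i-\beta^idt).
\end{align*}
All integrands are bounded. Neither change of measure affects the initial values, or the characteristics of $w$, $J$ and the $\Q^i$. Under $\hat\Pb$, the process $B^i$ has drift $\beta^i$. Under $\rho\hat\Pb$, the process $\tilde w^i$ has drift $\tilde\beta^i$, both before and after $\tau_i\wedge\tau$. In each case the martingale parts and $w$ are independent Brownian motions, by L\'evy's theorem. So (1) and (2) follow from \eqref{eq:law}, the signal $\omega$ having the control $(0,1)$.

\emph{Estimates.} If $t\le\tau_j\wedge\tau$, then $y^j$ and $\tilde y^j$ agree on $[0,t)$. Since $h$ is predictable, it follows that
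\begin{equation}\label{eq:close}
|\tilde\beta^i_t-\beta^i_t|+|\tilde\lambda^i_t-\lambda^i_t|\le C(1+\mathsf d_{t-})/N\qquad\text{for }t\le\tau_i\wedge\tau .
\end{equation}
Up to time $\tau$, the process $\mathsf d$ thus has unit jumps and intensity at most $C(1+\mathsf d_{t-})$. Gronwall's lemma gives $\hat\E(1+\mathsf d_\tau)^q\le C_q$. The number of indices with $y^i\ne\tilde y^i$ equals $\mathsf d_\tau$ if $\mathsf d_\tau<\sqrt N$, and is at most $N\le\mathsf d_\tau^2$ otherwise. Hence $\|\tilde m-m\|\le2(1+\mathsf d_\tau^2)/N$, which proves the first bound in (3).

By \eqref{eq:close}, $\la M\ra_T\le C(1+\mathsf d_\tau)^2/N$. As $\mathsf d_\tau\le\sqrt N+1$, we also have $\la M\ra_T\le C$. The density process $\rho_t$ therefore satisfies $\|\sup_t\rho_t\|_q\le C_q$. Applying the Burkholder--Davis--Gundy inequality to $\rho-1=\int\rho_t\,dM_t$, we get
\[
\|\rho-1\|_q\le C_q\big\|\sup_t\rho_t\big\|_{2q}\,\big\|\la M\ra_T^{1/2}\big\|_{2q}\le C_qN^{-1/2}.\qedhere
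\]
\end{proof}

An individual and the rest of the population influence each other at order $N^{-1/2}$. The following lemma says that these two effects add up, with an error of order $1/N$.

\begin{lemma}\label{lem:decouple}
Let $\xi(a)=p(a;\omega)$, or let $\xi(a)=p'(a;\omega)h[\zeta]$ with $\|\zeta\|\le2$. Let $g:\Omega\times\Hb\to[-1,1]$ be Borel and $1$-Lipschitz in its second variable. For $k<N$, up to an error of at most $C(1+k)/N$,
\begin{align*}
\int\xi(h[m])\,g(\omega,W)\,d\bQ^\nu={}&\int\xi(\bar a)\,\bE^{\nu+\delta_\omega}[g(\omega,W)]\,R(d\omega)\\
&+\bE^{\nu+P}\int\big(\xi(h[m])-\xi(\bar a)\big)g(\omega,W)\,R(d\omega).
\end{align*}
The last term vanishes if $g$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
We work on the space of Lemma~\ref{lem:coupling}. Let $a=h[m](\omega)$ and $\tilde a=h[\tilde m](\omega)$. Let $W,\tilde W$ correspond to $m,\tilde m$, and abbreviate $g=g(\omega,W)$ and $\tilde g=g(\omega,\tilde W)$. The left side is $\hat\E[\rho\,\xi(\tilde a)\tilde g]$, and
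\[
\rho\,\xi(\tilde a)\tilde g=\rho\,\xi(\bar a)\tilde g+\big(\xi(a)-\xi(\bar a)\big)g+\big(\xi(a)-\xi(\bar a)\big)(\rho\tilde g-g)+\rho\big(\xi(\tilde a)-\xi(a)\big)\tilde g .
\]
The expectations of the first two terms are the two terms of the statement.

By Lemma~\ref{lem:p}, $\xi$ is $C$-Lipschitz from controls, with the norm $\|\cdot\|_\sL$, to $L^2$. We apply this first conditionally on $\mathbf y$, which is independent of $\omega$, and use Lemma~\ref{lem:moment}. We then apply it on the whole space, and use Lemma~\ref{lem:coupling}(3). This gives
\begin{equation}\label{eq:xi}
\|\xi(a)-\xi(\bar a)\|_2\le C\sqrt{(1+k)/N},\qquad\|\xi(\tilde a)-\xi(a)\|_2\le C/N .
\end{equation}
Moreover $\|\rho\tilde g-g\|_2\le\|\rho-1\|_2+\|\tilde W-W\|_2\le CN^{-1/2}$. The Cauchy--Schwarz inequality now bounds the last two terms as required. The final assertion holds because $\int\xi(a)\,dR$ is the same for all controls $a$ on $\Omega$.
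\end{proof}

\subsection{Main estimate on the response to frozen individuals}
For a function $U$ of the frozen measure, with values in a normed space, we set
\[
\|U(\nu)\|_*=\sup_\nu2^{-|\nu|}|U(\nu)| .
\]
We also write $\|f\|_{C^1}=\|f\|_\infty+\|Df\|_\infty$.

\begin{proposition}\label{prop:response}
Let $f\in C^1_b(\Hb;\R)$, and let $c\in\Hb$ satisfy $|c|\le\|\nabla f\|_\infty$. Then
\[
\Big\|\bE^\nu f(W)-\bE f(W)-\frac{c\cdot\la\nu,G\ra}{\sqrt N}\Big\|_*\le C\mathcal R,\qquad
\mathcal R=\frac{\|\bE^\nu\nabla f(W)-c\|_*}{\sqrt N}+\frac{\|f\|_{C^1}}N .
\]
\end{proposition}

\begin{proof}
Set $U(\nu)=\bE^\nu f(W)-N^{-1/2}c\cdot\la\nu,G\ra$. This function is bounded, since $N$ is fixed.

\emph{Step 1: changing one frozen individual.} Let $|\nu|=k<N$ and let $\pi,\pi'$ be probability measures on $\Omega$. Put $\zeta=\pi'-\pi$ and $\nu_\theta=\nu+\pi+\theta\zeta$ for $\theta\in[0,1]$. The system $\bP^{\nu_\theta}$ has $N-k-1$ individuals, and $\partial_\theta m=\zeta/N$. By Lemma~\ref{lem:p} we may differentiate its density under the integral. By exchangeability,
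\begin{align*}
\frac d{d\theta}\bE^{\nu_\theta}f(W)={}&\frac{\bE^{\nu_\theta}\nabla f(W)\cdot\la\zeta,F\ra}{\sqrt N}\\
&+\frac{N-k-1}N\int\big(p'(h[m];\omega)h[\zeta]\big)f(W)\,d\bQ^{\nu_\theta}.
\end{align*}
The second term is absent if $k=N-1$. By Lemma~\ref{lem:decouple}, its integral equals $\int\bE^{\nu_\theta+\delta_\omega}f(W)\,\T\zeta(d\omega)$, up to $C(1+k)\|f\|_{C^1}/N$. We rewrite this in terms of $U$, using \eqref{eq:G} and $\T\zeta(\Omega)=0$. Up to the same error,
\begin{align*}
\frac d{d\theta}U(\nu_\theta)={}&\frac{N-k-1}N\int U(\nu_\theta+\delta_\omega)\,\T\zeta(d\omega)\\
&+\frac{(\bE^{\nu_\theta}\nabla f(W)-c)\cdot\la\zeta,F\ra}{\sqrt N}-\frac{k+1}{N^{3/2}}\,c\cdot\la\T\zeta,G\ra .
\end{align*}
Consequently,
\begin{equation}\label{eq:dU}
\Big|\frac d{d\theta}U(\nu_\theta)\Big|\le C2^k\mathcal R+\Big|\int U(\nu_\theta+\delta_\omega)\,\T\zeta(d\omega)\Big|,
\end{equation}
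again without the last term if $k=N-1$.

\emph{Step 2: closing the hierarchy.} Let $t_j=jT/M$ for $0\le j\le M$, where the integer $M$ is chosen below. For $k<N$ and $j<M$, let
\[
e(k,j)=\sup|U(\nu+\pi')-U(\nu+\pi)| .
\]
The supremum runs over $|\nu|=k$ and over probability measures $\pi,\pi'$, which are required to agree on $\F_{t_j}$ if $j\ge1$ and are arbitrary if $j=0$. We set $e(N,j)=0$.

For such $\pi,\pi'$, the process $h[\zeta]$ vanishes on $(0,t_j]$. Hence
\[
\T\zeta=\sum_{l=j}^{M-1}\zeta_l,\qquad\zeta_l=\Big(p'(\bar a)\big(h[\zeta]\1_{(t_l,t_{l+1}]}\big)\Big)R .
\]
By Lemma~\ref{lem:p}, $\zeta_l$ vanishes on $\F_{t_l}$ and $\|\zeta_l\|\le CM^{-1/8}$. We fix $M$, depending only on $T$ and $\Lambda$, so that $\|\zeta_l\|\le1/8$.

Let $\omega_l$ be the signal $\omega$ stopped at time $t_l$. The function $\omega\mapsto U(\nu_\theta+\delta_{\omega_l})$ is $\F_{t_l}$-measurable, so its integral against $\zeta_l$ is zero. Moreover $\delta_\omega$ and $\delta_{\omega_l}$ agree on $\F_{t_l}$. Therefore
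\[
\Big|\int U(\nu_\theta+\delta_\omega)\,\zeta_l(d\omega)\Big|=\Big|\int\big(U(\nu_\theta+\delta_\omega)-U(\nu_\theta+\delta_{\omega_l})\big)\zeta_l(d\omega)\Big|\le\frac{e(k+1,l)}8 .
\]
Integrating \eqref{eq:dU} in $\theta$, we obtain
\[
e(k,j)\le C2^k\mathcal R+\frac18\sum_{l=j}^{M-1}e(k+1,l).
\]
Let $e_*=\max_{k,j}2^{j-k}e(k,j)$, which is finite. Since $2^{j-k}\sum_{l\ge j}2^{k+1-l}\le4$, we get $e_*\le C2^M\mathcal R+e_*/2$. Thus $e(k,0)\le C2^k\mathcal R$.

\emph{Step 3: freezing one more individual.} We use \eqref{eq:Q}, Lemma~\ref{lem:decouple} with $\xi=p$, and $\la P,G\ra=0$. For $|\nu|=k<N$ they give
\[
\Big|U(\nu)-\int U(\nu+\delta_\omega)\,P(d\omega)\Big|\le C(1+k)\|f\|_{C^1}/N .
\]
With Step 2, this yields $|U(\nu+\pi)-U(\nu)|\le C2^k\mathcal R$ for every probability measure $\pi$. A measure of mass $k\ge1$ is reached from $0$ by adding the same probability measure $k$ times. Summing the bounds gives $|U(\nu)-U(0)|\le C2^{|\nu|}\mathcal R$.
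\end{proof}

\subsection{Approximate Gaussian integration by parts}

\begin{proposition}\label{prop:stein}
For every $f\in C^1_b(\Hb;\Hb)$,
\[
\big|\bE[W\cdot f(W)]-\bE\tr(\Sigma Df(W))\big|\le C\mathcal S,\qquad
\mathcal S=\|\bE^\nu Df(W)-\bE Df(W)\|_*+\frac{\|f\|_{C^1}}{\sqrt N},
\]
where $Df$ is measured in operator norm.
\end{proposition}

\begin{proof}
We may assume that $\|f\|_{C^1}=1$. Let $Y=\sqrt N\la m-P,AG\ra$ and $\Upsilon=Y\cdot f(W)$. By \eqref{eq:G}, $W+Y=\sqrt N\la m,G\ra$. So exchangeability gives
\[
\bE[W\cdot f(W)]+\bE\Upsilon=\sqrt N\,\bE[G(\omega^1)\cdot f(W)].
\]
Apply \eqref{eq:Q} and Lemma~\ref{lem:decouple}, with $\nu=0$, $\xi=p$ and a multiple of $g(\omega,x)=G(\omega)\cdot f(x)$. Up to $CN^{-1/2}$, the right side equals
\begin{equation}\label{eq:two}
\sqrt N\int G(\omega)\cdot\bE^{\delta_\omega}f(W)\,P(d\omega)+\sqrt N\,\bE^P\big[\la\Gamma m-P,G\ra\cdot f(W)\big].
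\end{equation}
Here $\bE^P$ refers to the frozen measure $\nu=P$.

For the first term, apply Proposition~\ref{prop:response} to $v\cdot f$, with $c=\bE\nabla(v\cdot f)(W)$, for each unit vector $v$. This gives, for every $\omega$,
\[
\big|\bE^{\delta_\omega}f(W)-\bE f(W)-N^{-1/2}\,\bE[Df(W)]\,G(\omega)\big|\le CN^{-1/2}\mathcal S .
\]
As $\la P,G\ra=0$, the first term of \eqref{eq:two} equals $\bE\tr(\Sigma Df(W))$, up to $C\mathcal S$.

For the second term, Taylor's formula and Lemma~\ref{lem:p} give
\[
\|\Gamma m-P-\T(m-P)\|\le C\|h[m-P]\|_\sL^2 .
\]
By Lemma~\ref{lem:moment}, this term therefore equals $\bE^P\Upsilon$, up to $CN^{-1/2}$.

It remains to show that $|\bE\Upsilon-\bE^P\Upsilon|\le CN^{-1/2}$. Use Lemma~\ref{lem:coupling} with $\nu=0$, and the notation of the proof of Lemma~\ref{lem:decouple}. We have $\bE\Upsilon=\hat\E[\rho\,p(\tilde a)\tilde\Upsilon]$. Since $\hat\E[p(a)\mid\mathbf y]=1$, we also have $\bE^P\Upsilon=\hat\E[p(a)\Upsilon]$. Hence
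\[
\bE\Upsilon-\bE^P\Upsilon=\hat\E\big[(\rho\,p(\tilde a)-p(a))\Upsilon\big]+\hat\E\big[\rho\,p(\tilde a)(\tilde\Upsilon-\Upsilon)\big].
\]
Lemma~\ref{lem:moment}, applied to a multiple of $AG$, gives $\|\Upsilon\|_2\le\|Y\|_2\le C$. By \eqref{eq:xi},
\[
\|\rho\,p(\tilde a)-p(a)\|_2\le\|\rho-1\|_4\|p(\tilde a)\|_4+C/N\le CN^{-1/2}.
\]
Finally $|\tilde\Upsilon-\Upsilon|\le C(1+|Y|)\sqrt N\|\tilde m-m\|$. H\"older's inequality and Lemma~\ref{lem:coupling}(3) now bound both expectations by $CN^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

\emph{Part (1).} Let $\mathcal G$ be a centered Gaussian vector of covariance $\Sigma$, independent of $W$. For $0<t<1$, set $f_t(x)=\E\nabla\Psi(\sqrt t\,x+\sqrt{1-t}\,\mathcal G)$. Gaussian integration by parts gives
\[
\frac d{dt}\E\Psi(\sqrt t\,W+\sqrt{1-t}\,\mathcal G)=\frac1{2\sqrt t}\,\bE\big[W\cdot f_t(W)-\tr(\Sigma Df_t(W))\big].
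\]
The function $f_t$ and its first two derivatives are bounded by $1$. Apply Proposition~\ref{prop:response} with $c=0$ to $v\cdot(Df_t)v'$, for unit vectors $v,v'$. It shows that $\|\bE^\nu Df_t(W)-\bE Df_t(W)\|_*\le CN^{-1/2}$. By Proposition~\ref{prop:stein}, the derivative above is bounded by $C(tN)^{-1/2}$. It remains to integrate in $t$.

\smallskip
\emph{Part (2).} We first check that $\varsigma>0$. Suppose that $G=0$ $P$-a.s., and let $\pi$ be a probability measure with bounded density relative to $P$. For $\theta\in[0,1]$, the rate of $h[P+\theta(\pi-P)]$ vanishes wherever $\bar\lambda$ does. By \eqref{eq:p}, $\Gamma(P+\theta(\pi-P))$ is absolutely continuous with respect to $P$, so it integrates $G$ to zero. Differentiating at $\theta=0$ gives $\la\T(\pi-P),G\ra=0$. By \eqref{eq:G}, $\la\pi-P,F\ra=0$ for all such $\pi$, so $F$ is $P$-a.s.\ constant. This is excluded, hence $0<\varsigma\le C$.

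Let $\delta$ be the Kolmogorov distance to be estimated. Put $\eps=L\varsigma^{-2}N^{-1/2}$, where $L\ge1$ is chosen below; the constants $C$ do not depend on $L$. Let $\chi$ be a smooth probability density supported in $[-\eps,\eps]$, with $\chi\le1/\eps$. Define
\[
\varphi_x=\1_{(-\infty,x]}*\chi,\qquad\Delta=\sup_{x\in\R}\|\bE^\nu\varphi_x(W)-\bE\varphi_x(W)\|_*\le1 .
\]
We bound $\Delta$ in terms of $\delta$, and then $\delta$ in terms of $\Delta$.

We have $\eps|\varphi_x'|\le\varphi_{x+2\eps}-\varphi_{x-2\eps}\le\1_{(x-3\eps,x+3\eps]}$. It follows that
\[
\eps\,\|\bE^\nu\varphi'_x(W)\|_*\le2\Delta+2\delta+3\eps/\varsigma .
\]
Proposition~\ref{prop:response}, with $f=\varphi_x$ and $c=0$, then gives
\[
\Delta\le\frac C{\eps\sqrt N}\Big(\Delta+\delta+\frac\eps\varsigma\Big)+\frac CN\Big(1+\frac1\eps\Big).
\]
Since $1/(\eps\sqrt N)=\varsigma^2/L\le C/L$, the term in $\Delta$ on the right can be absorbed when $L$ is large. We obtain
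\begin{equation}\label{eq:Delta}
\Delta\le C\Big(\frac{\varsigma^2\delta}L+\frac1{\varsigma\sqrt N}\Big).
\end{equation}

Now fix $x$, and let $g$ be the bounded solution of Stein's equation
\[
\varsigma^2g'(v)-vg(v)=\1_{\{v\le x\}}-\Phi(x/\varsigma).
\]
By \cite[Lemma 2.3]{CGS} and scaling, $|g|\le\varsigma^{-1}$, $|g'|\le\varsigma^{-2}$, and $v\mapsto vg(v)$ is increasing with values in $[-1,1]$. So $g'$ has total variation at most $3\varsigma^{-2}$. Let $f=g*\chi$. Then $\|f\|_{C^1}\le C\varsigma^{-2}$. Moreover $f'$ is a constant plus $\int\varphi_y\,\vartheta(dy)$, for a signed measure $\vartheta$ of total variation at most $3\varsigma^{-2}$. Hence
\[
\|\bE^\nu f'(W)-\bE f'(W)\|_*\le3\varsigma^{-2}\Delta .
\]
Convolving Stein's equation with $\chi$ gives
\[
\big|\varsigma^2f'(v)-vf(v)-\varphi_x(v)+\Phi(x/\varsigma)\big|\le\eps/\varsigma .
\]
By Proposition~\ref{prop:stein}, it follows that, for every $x$,
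\[
|\bE\varphi_x(W)-\Phi(x/\varsigma)|\le\eps/\varsigma+C\varsigma^{-2}(\Delta+N^{-1/2}).
\]
Since $\varphi_{x-\eps}\le\1_{(-\infty,x]}\le\varphi_{x+\eps}$, we deduce from this and \eqref{eq:Delta} that
\[
\delta\le\frac{2\eps}\varsigma+\frac C{\varsigma^2}\Big(\Delta+\frac1{\sqrt N}\Big)\le\frac CL\,\delta+\frac{CL}{\varsigma^3\sqrt N}.
\]
We conclude by taking $L$ large enough, depending only on $T$ and $\Lambda$.\qed

\section{Characterization of the limit}\label{sec:limit}

We return to the kernel \eqref{eq:h} and prove Theorem~\ref{thm:clt}.

\subsection{Convergence of $(\eta^N)_{N\ge1}$}
Fix a path of $B^0$ for which Proposition~\ref{prop:tight} holds. Take times $t_1,\dots,t_l$ and bounded functions $\phi_1,\dots,\phi_l\in H^{s,\alpha}$. By Theorem~\ref{thm:rate}(1) with $\Hb=\R^l$, the vector $(\la\eta^N_{t_j},\phi_j\ra)_j$ converges in law to $(\eta(\phi_j(Z_{t_j})))_j$.

Every limit point of $\eta^N$ is continuous, so it has these finite-dimensional distributions. They determine its law, because $C_c^\infty$ is dense in $H^{s,\alpha}$. Hence the whole sequence converges. Restricting first to countable dense sets of times and test functions, we see that the family $\eta(\phi(Z_t))$ has a continuous $H^{-s,\alpha}$-valued version with this law. This version satisfies \eqref{eq:etat}.

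\subsection{The limit equation}
By Lemma~\ref{lem:p}, $\|AF\|_\infty\le C\|F\|_{L^2(R)}$ and $\|F\|_{L^2(P)}\le C\|F\|_{L^4(R)}$. Since $(I-A)^{-1}=I+(I-A)^{-1}A$, the field $\eta$ extends to $F\in L^4(R)$, with
\begin{equation}\label{eq:extend}
\E[\eta(F)^2\mid B^0]\le C\|F\|_{L^4(R)}^2,\qquad\eta((I-A)F)=\Gb(F).
\end{equation}

For $\phi\in C^2_b(\sZ)$, consider the $P$-martingale
\[
M^\phi_t=\int_0^t(\sigma^TD_x\phi)(Z_r)\cdot(dw_r-\bar\beta_r\,dr)+\int_0^t\partial_e\phi(Z_{r-})\,(dJ_r-\bar\lambda_r\,dr),
\]
which belongs to $L^4(R)$. We set $\W_t(\phi)=\Gb(M^\phi_t)$. The brackets of these martingales give \eqref{eq:cov}. By the last assertion of Lemma~\ref{lem:p}, $A$ vanishes on $\F_0$-measurable functions, so $\la\eta_0,\psi\ra=\Gb(\psi(Z_0))$. As $M^\phi_t$ and $\psi(Z_0)$ are uncorrelated under $P$, the fields $\W$ and $\eta_0$ are independent given $B^0$.

We now compute $AM^\phi_t$. Put $H_r=(\sigma^TD_x\phi,\partial_e\phi)(Z_{r-})$. Fix $\omega'$, and let $u=h(\cdot,\omega')$ and $\theta\ge0$. Under $p(\bar a+\theta u)R$, the process $M^\phi$ has drift $\theta H\cdot u$. Hence
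\[
\int M^\phi_t\,p(\bar a+\theta u)\,dR=\theta\int\Big(\int_0^tH_r\cdot u_r\,dr\Big)p(\bar a+\theta u)\,dR .
\]
Differentiating at $\theta=0$ and using $V=\sigma b$, we find
\[
AM^\phi_t(\omega')=\int_0^t\big\la\mu_r,\,V(\cdot,Z_r(\omega'))\cdot D_x\phi+\kappa(\cdot,Z_r(\omega'))\,\partial_e\phi\big\ra\,dr .
\]
This is the time integral of the second line of \eqref{eq:L}. It\^o's formula for \eqref{eq:X} produces the first line. Therefore, for almost every $B^0$ and $R$-almost surely,
\[
(I-A)M^\phi_t=\phi(Z_t)-\phi(Z_0)-\int_0^tL_r\phi(Z_r)\,dr-\int_0^t\big((\sigma^0)^TD_x\phi\big)(Z_r)\cdot dB^0_r .
\]

Apply $\eta$ to this identity. By \eqref{eq:extend}, the left side becomes $\W_t(\phi)$. The integral in $dr$ is a Bochner integral in $L^4(R)$, so it commutes with $\eta$. The last integrand is bounded and c\`adl\`ag. By the Burkholder--Davis--Gundy inequality, its left-point Riemann sums converge in $L^4$ for the product of $R$ and the law of $B^0$. Given $B^0$, the increments of $B^0$ are constants, so $\eta$ maps these sums to the Riemann sums of the stochastic integral in \eqref{eq:spde}. The latter converge in $L^2$ by \eqref{eq:extend}. This proves \eqref{eq:spde} and completes the proof of Theorem~\ref{thm:clt}.\qed

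\end{document}
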